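\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{\Large \bf Axial anomaly, the absence of massless baryons\\
and the breaking of chiral symmetry\\ in quantum chromodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sect}[1]{\par\vspace{7mm}\noindent{\bf\large #1}%
\par\nobreak\bigskip\noindent\ignorespaces}

\begin{document}
\maketitle

\begin{abstract}
The axial anomaly requires massless hadrons in confining QCD, but it does not
say whether they are Goldstone bosons or baryons. For two massless flavors, a
massless nucleon doublet satisfies the anomaly matching conditions, and the
known algebraic proofs of chiral symmetry breaking fail. I derive an exact
inequality: the partial pressure of any sector with mixed flavor does not exceed
the total partial pressure of the flavored mesons. In a magnetic field coupled
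to the quark number, the lowest Landau level of a massless baryon violates this
inequality. Suppose that QCD is described at low energies by infrared-free
color-singlet particles, with no flat directions other than the Goldstone ones.
It follows that there are no massless baryons, that chiral symmetry is
spontaneously broken for all $N_c\ge3$ and $N_f\ge2$, and that the sum rule for
the axial--vector--vector vertex is saturated in the chiral limit by the $\pi^0$
alone.
\end{abstract}

\bigskip

PACS numbers: 11.15.-q, 11.30.Qc, 11.30.Rd, 12.38.Aw

\sect{1. The definition of the problem}
We consider the $SU(N_c)$ gauge theory, $N_c\ge3$, with zero vacuum angle and
$N\equiv N_f\ge2$ light quarks of a common mass $m\to+0$. Further quarks with
fixed positive masses may be present. The main example is real QCD with
$m_u=m_d=0$ and arbitrary $m_s>0$. For any state, $n_f$ denotes the number of
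quarks minus the number of antiquarks of the light flavor $f$, and
\be n=(n_1,\dots,n_N),\qquad Q=n_1+\dots+n_N .\ee
A vector $n$ is called {\it mixed} if at least two of its components are
nonzero. Thus the proton, $n=(2,1)$, is mixed, and the $\Delta^{++}$, $n=(3,0)$,
is not.

Ioffe \cite{Ioffe} draws two consequences from the axial anomaly. He takes the
zero modes of the Dirac operator as an indication that chiral symmetry is
spontaneously broken. He then identifies the massless state in the anomaly sum
rule with the pion and calculates the $\pi^0\to2\gamma$ width. To prove either
statement one has to exclude massless baryons, because they can also reproduce
the anomaly \cite{tH,FSBY,CG}.

Symmetry breaking was derived from confinement at $N_c\to\infty$ by Coleman and
Witten \cite{CW}. At finite $N_c$, the strongest result known to me is due to
Ciambriello, Contino, Luzio, Romano and Xu \cite{CCLRX,Xu}. They combine anomaly
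matching with the persistent mass conditions \cite{PW,VW} and prove symmetry
breaking for $N\ge p_{\min}$, the smallest prime factor of $N_c$. For
$N<p_{\min}$ they assume in addition that no phase transition occurs as the
masses of extra quarks are sent from zero to infinity. The case $N_c=3$, $N=2$
is of this kind (see also the recent review \cite{Smilga}). Weingarten's
inequality $m_N\ge m_\pi$ \cite{Wein} does not settle it, since the massless
meson need not be a Goldstone boson \cite{NL,Xu}. None of these arguments
excludes massless baryons in a vacuum where the symmetry is broken.

Here I exclude massless baryons for all $N\ge2$, in either kind of vacuum. The
assumptions are as follows.

\medskip

{\bf (A)} Below some scale $\Lambda$, the theory is described by an
infrared-free effective theory of finitely many massless particles, each created
by a gauge-invariant local operator. The vacuum is unique up to symmetry.

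{\bf (B)} If some of these particles are scalars other than Goldstone bosons,
their potential has no flat direction. More precisely, let $V(\phi)$ be the
potential and $M(\phi)$ the largest mass that a constant field $\phi$ gives to
the light particles, with the couplings taken at a scale $\mu$. Then
\be V(\phi)\ge\kappa(\mu)M^4(\phi),\qquad
\kappa(\mu)\to\infty\ \ \mbox{as}\ \ \mu\to0 .\label{flat}\ee

\medskip

Assumption (A) is confinement in the sense of Refs \cite{CCLRX,Xu}. Assumption
(B) is empty unless there are accidentally massless scalars, and it restricts
neither their number nor their quantum numbers. For a positive quartic coupling
$\lambda$ and a Yukawa coupling $y$ with the usual infrared behavior
$\lambda\sim y^2\sim1/\ln(\Lambda/\mu)$, we have $V\sim\lambda\phi^4$ and
$M^2\sim(\lambda+y^2)\phi^2$, so that (\ref{flat}) holds with
$\kappa\sim\ln(\Lambda/\mu)$.

Three published results are used.

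(i) The vector symmetry $U(N)_V$ is unbroken in the vacuum obtained as $m\to+0$,
and a particle carrying the flavor number of a massive quark is massive (Vafa
and Witten \cite{VW}).

(ii) A massless particle carrying the charge of a conserved Lorentz-covariant
current has helicity $0$ or $\pm1/2$ (Weinberg and Witten \cite{WW}).

(iii) If chiral symmetry is unbroken in a theory satisfying (A), then the
triangle anomalies of its massless spin-$1/2$ particles equal those of the
quarks \cite{tH,FSBY,CG}.

Section 2 needs none of the above and is exact for the regularized theory. The
later sections use (A) and (B) through the power counting of effective field
theory.

\sect{2. An inequality for the pressure in quantum chromodynamics}
We place the system at a temperature $T$ in a periodic box of side $L$ and
switch on two external fields. The first is a uniform magnetic field $B>0$, with
$BL^2\in2\pi\mathbb Z$, to which every light quark couples with the same unit
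charge. It acts on $Q$, not on the electric charge, and so the mesons are
neutral. The second is an imaginary chemical potential $iT\theta_f$ for each
light flavor \cite{RW}. The partition function and the pressure are
\be Z(\theta)={\rm Tr}\,\exp\Big(-\frac HT+i\,n\cdot\theta\Big),\qquad
P(\theta)=\frac{T}{L^3}\ln Z(\theta),\ee
where $\theta=(\theta_1,\dots,\theta_N)$. In the functional integral, $\theta_f$
is the phase by which the antiperiodic boundary condition of the flavor $f$ is
twisted.

We define the integral on a finite lattice with the overlap Dirac operator
\cite{Neu}, which has an exact chiral symmetry at $m=0$ \cite{Lus}. In lattice
units, with $0<m<2$,
\be D=\Big(1+\frac m2\Big)+\Big(1-\frac m2\Big)W,\qquad
W=\gamma_5\,{\rm sign}\,[\gamma_5(D_W-1)] .\ee
Here $D_W$ is the Wilson operator and ${\rm sign}\,0=1$. Both external fields
only multiply the links $U$ by phases. Hence $\gamma_5(D_W-1)$ is Hermitian, $W$
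is unitary, and $\gamma_5W\gamma_5=W^+$. The nonreal eigenvalues of $D$
therefore come in complex conjugate pairs, and the real ones equal $m$ or $2$.
Thus the determinant of one flavor, $\Delta(U,\theta_f)=\det D$, is positive and
is bounded away from zero and infinity. We have
\be Z(\theta)=\int d\mu(U)\prod_{f=1}^N\Delta(U,\theta_f),\label{Z}\ee
where the positive measure $d\mu$ contains the gluon action and the determinants
of the massive quarks.

Because the mass and the magnetic field are common to the light flavors,
$\Delta$ is the same function for each of them. H\"older's inequality gives
\be Z(\theta)\le\prod_{f=1}^N\Big[\int d\mu\,\Delta^N(U,\theta_f)\Big]^{1/N}
=\prod_{f=1}^N Z(\theta_f,\dots,\theta_f)^{1/N},\ee
that is,
\be R(\theta)\equiv\frac1N\sum_{f=1}^N P(\theta_f,\dots,\theta_f)
-P(\theta_1,\dots,\theta_N)\ge0 .\label{R}\ee
The use of the positive measure goes back to Refs \cite{Wein,VW}. The closest
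earlier inequality is that of Cohen \cite{Cohen}, who compared real baryon and
isospin chemical potentials.

The Fourier coefficients
\be P_k=\int_0^{2\pi}\frac{d^N\theta}{(2\pi)^N}\,e^{-ik\cdot\theta}P(\theta),
\qquad k\in\mathbb Z^N,\ee
are known as the partial pressures of the sectors with flavor numbers $k$ (see,
e.g., Ref.~\cite{Vov}). We also introduce
\be P_{\rm mes}=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,
P(\vartheta,\dots,\vartheta)-P_0 .\label{mes}\ee
When the Fourier series converges absolutely, $P_{\rm mes}$ is the sum of $P_k$
over all $k\ne0$ with $k_1+\dots+k_N=0$. It is the total partial pressure of the
flavored meson sectors.

\medskip

{\bf Theorem 1.} {\it For any $T$, $B$, volume, lattice spacing and common quark
mass, and for every mixed $k$,}
\be |P_k|\le P_{\rm mes}.\label{main}\ee

{\it Proof.} The mean value of $R$ is $R_0=P_{\rm mes}$. Each term of the sum in
(\ref{R}) depends on a single angle, and so has no Fourier component at a mixed
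$k$. Hence $R_k=-P_k$. Since $R\ge0$, we have $|R_k|\le R_0$.
\hfill$\Box$

\medskip

Inequality (\ref{R}) is unchanged when a constant is added to $P$ or when $P$ is
multiplied by a positive number, and it survives pointwise limits. The proof of
Theorem 1 applies to any bounded measurable function that satisfies (\ref{R}).
We may therefore take all limits first and calculate the Fourier coefficients
afterwards.

\sect{3. The pressure of massless hadrons in a magnetic field}
We pass to the continuum and infinite-volume limits and let $m\to+0$. Then we
send $T$ and $B$ to zero with $b=B/T^2$ fixed, and define
\be \Phi(\theta)=\lim_{T\to0}\frac{P(\theta)-P(0)}{T^4}\Big|_{B=bT^2}.
\label{Phi}\ee
However large $b$ is, the field in this limit is infinitely weak on the scale
$\Lambda$. We show that $\Phi$ is the pressure of an ideal gas of the massless
particles.

By (i), these particles have definite vectors $n$. The massive particles give
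terms exponentially small in $1/T$, together with local operators in the
effective Lagrangian. We measure coordinates and fields in units of $T$. The
kinetic terms, with minimal coupling to the external fields, then depend on $b$
and $\theta$ but not on $T$. The other terms are of three kinds.

1. An operator of dimension $d>4$ acquires the factor $(T/\Lambda)^{d-4}$. This
covers the interactions of Goldstone bosons, including the Wess--Zumino term, as
well as four-fermion interactions, magnetic moments and polarizabilities.

2. The only operators with $d\le4$ that contain the external field strength are
its square and its product with the field strength of a massless vector
particle, if there is one. By (A), no light particle is charged under such a
vector field. These terms do not depend on $\theta$ and cancel in (\ref{Phi}).
So does the zero-point energy in the magnetic field.

3. Non-Goldstone scalars can have quartic and Yukawa couplings, which vanish as
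$T\to0$ by (A). Quadratic and cubic terms in their potential are absent because
the scalars are massless and the vacuum is stable.

We must also check that the scalars do not acquire a mean value large enough to
compensate for the smallness of their couplings. With the couplings taken at
$\mu=\max(T,M)$, the one-loop correction to $V(\phi)$ is bounded in modulus by
$C(T^4+M^4)$, where $C$ depends on $b$ and on the particle content. Comparing
the minimum of the full potential with its value at $\phi=0$ and using
(\ref{flat}), we find $\kappa M^4\le C(2T^4+M^4)$. Hence $M/T\to0$, and the
induced masses drop out of (\ref{Phi}). This is the only place where (B) is
used.

A fermion has a zero Matsubara frequency when $n\cdot\theta$ is an odd multiple
of $\pi$. We need not examine the interactions at these values of $\theta$. The
remaining values are dense and the ideal-gas expression below is continuous, so
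it satisfies (\ref{R}) everywhere.

We now calculate this expression. Particles with $n=0$ do not contribute. By
(ii), the others fall into {\it species}, each of which is a Weyl fermion
($\eta=-1$) or a complex scalar ($\eta=+1$). The species $a$ consists of a
particle with flavor vector $n^a$ and quark number $Q_a$, and of its
antiparticle. A one-particle level with energy $\varepsilon T$ contributes to
$\ln Z$ the term
\be -\eta\ln\big(1-\eta\,e^{-\varepsilon+in\cdot\theta}\big)
=\sum_{j=1}^\infty\frac{\eta^{j+1}}{j}\,e^{-j\varepsilon}e^{ijn\cdot\theta}.\ee
Summing over the levels, we obtain
\be \Phi(\theta)={\rm const}+\sum_a\sum_{j=1}^\infty\eta_a^{j+1}c_a(j)
\big(e^{ijn^a\cdot\theta}+e^{-ijn^a\cdot\theta}\big).\label{gas}\ee

A species with $Q=0$ does not feel the magnetic field, and
\be c(j)=\frac1j\int\frac{d^3u}{(2\pi)^3}\,e^{-j|{\bf u}|}=\frac1{\pi^2j^4}.
\label{c0}\ee
For $Q\ne0$, the states form Landau levels with $|Q|b/2\pi$ states per unit
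transverse area. Let $u$ be the momentum along the field. A scalar has
$\varepsilon^2=u^2+(2l+1)|Q|b$ with $l\ge0$, so that
\be c(j)=\frac{|Q|b}{4\pi^2j}\sum_{l=0}^\infty\int_{-\infty}^\infty du\;
e^{-j\sqrt{u^2+(2l+1)|Q|b}}.\label{cs}\ee
A Weyl fermion has the levels $\varepsilon^2=u^2+2l|Q|b$ with $l\ge1$. In
addition, the zero modes of the transverse Dirac operator give a gapless level
$\varepsilon=|u|$, on which only one sign of $u$ is allowed. Therefore
\be c(j)=\frac{|Q|b}{4\pi^2j}\Big[\frac1j+\sum_{l=1}^\infty
\int_{-\infty}^\infty du\;e^{-j\sqrt{u^2+2l|Q|b}}\Big].\label{cf}\ee
All the $c_a(j)$ are positive and decrease at least as $1/j^2$. The series
(\ref{gas}) thus converges absolutely and uniformly.

These free-gas formulas are standard. The dominance of the lowest Landau level
in the dependence on a twist was used for quarks by Anber and \"Unsal \cite{AU},
and a baryon-number magnetic flux was used in QCD by Tanizaki and \"Unsal
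\cite{TU}, in both cases for other purposes.

\sect{4. The absence of massless baryons}
The gapless level makes the partial pressure of a baryon grow linearly with $b$,
whereas that of the mesons does not depend on $b$. This contradicts Theorem 1.
It remains to verify that no cancellation can occur, whatever the spectrum is.

\medskip

{\bf Theorem 2.} {\it Under assumptions (A) and (B), QCD with $N\ge2$ massless
flavors contains no massless fermions.}

\medskip

{\it Proof.} We first show that no massless fermion with $Q\ne0$ is mixed.
Suppose that such species exist. Choose one with the smallest $|Q|$, and denote
its flavor vector by $k$ and its quark number by $Q_*$.

By (\ref{gas}), the coefficient $\Phi_k$ receives the term $\eta_a^{j+1}c_a(j)$
whenever $k=\pm jn^a$. This term is negative only for a fermion with even $j$.
Such a fermion would be mixed and would have $0<|Q_a|=|Q_*|/j<|Q_*|$, contrary
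to our choice. All the terms are therefore positive. Keeping only the gapless
level of the chosen species at $j=1$, we obtain from (\ref{cf})
\be \Phi_k\ge\frac{|Q_*|\,b}{4\pi^2}.\label{low}\ee

On the diagonal $\theta=(\vartheta,\dots,\vartheta)$ we have
$n^a\cdot\theta=Q_a\vartheta$. Hence only the species with $Q_a=0$ survive the
averaging in (\ref{mes}). If their number is $\nu$, then (\ref{c0}) gives
\be \Phi_{\rm mes}\le2\nu\sum_{j=1}^\infty\frac1{\pi^2j^4}
=\frac{\pi^2\nu}{45}.\label{up}\ee
Inequality (\ref{main}), applied to $\Phi$, now requires
\be b\le\frac{4\pi^4\nu}{45\,|Q_*|}.\label{contr}\ee
But $b$ is arbitrary, and so we have a contradiction.

Next, suppose that there is a massless fermion with $|Q|\ge2$. Passing to the
antiparticle if necessary, we take $Q\ge2$. The fermion is not mixed, and after
relabeling the flavors $n=(Q,0,\dots,0)$. Under the $SU(2)$ subgroup acting on
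the first two flavors, it has $I_3=Q/2>0$. This subgroup is unbroken by (i). The
lowering operator therefore gives a massless fermion with $n=(Q-1,1,0,\dots,0)$,
which is mixed. This is impossible, and we conclude that every massless fermion
has
\be |Q|\le1 .\label{Q1}\ee

Finally, a gauge-invariant local operator is invariant under the center of
$SU(N_c)$, so its total quark number is a multiple of $N_c$. The operator is
fermionic only if this number is odd. By (i), the total quark number of a
massless particle equals $Q$. A massless fermion would thus have
$|Q|\ge N_c\ge3$, in contradiction with (\ref{Q1}). \hfill$\Box$

\medskip

The proof allows baryons with any baryon number and any number of additional
quark--antiquark pairs or gluons. It also covers parity doublets, which
contribute nothing to the anomalies, because the two helicities enter
(\ref{gas}) with the same sign.

The bound (\ref{Q1}) is the best that positivity can give. For free quarks, $P$
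is a sum of one-flavor terms, (\ref{R}) is an equality, and there are massless
fermions with $|Q|=1$. The magnetic field is needed because at $b=0$ a
sufficient number of massless mesons would satisfy (\ref{main}) for any given
set of baryons.

As an example, take a massless nucleon doublet together with one massless
isotriplet of mesons, as in a linear $\sigma$-model at its critical point. The
nucleons match the anomaly, and the spectrum obeys $m_N\ge m_\pi$. Here $\nu=1$,
and the proton supplies two species with $k=(2,1)$ and $Q=3$. Inequality
(\ref{main}) requires $3b/2\pi^2\le\pi^2/45$, which fails already at
$B=1.5\,T^2$.

\sect{5. Spontaneous breaking of chiral symmetry as a consequence of the anomaly}
So far the value of the anomaly has not been used. It now determines the
symmetry of the vacuum.

\medskip

{\bf Theorem 3.} {\it Under assumptions (A) and (B), for all $N_c\ge3$, all
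$N\ge2$ and any positive masses of the remaining quarks, the symmetry
$SU(N)_L\times SU(N)_R$ is spontaneously broken. The vector generators are
unbroken and all $N^2-1$ axial generators are broken.}

\medskip

{\it Proof.} By (i), the vector generators are unbroken. The axial generators
form the adjoint representation of $SU(N)_V$, and the unbroken ones form an
invariant subspace of it. This representation is irreducible, so either all of
them are broken or none is.

Suppose that none is broken. The quarks have a triangle anomaly with two
$SU(N)_L$ currents and one current of $Q$. Its coefficient is $N_c\ne0$, in
units of the index of the fundamental representation. By (iii), there must then
be massless fermions, which contradicts Theorem 2. \hfill$\Box$

\medskip

For $N\ge p_{\min}$ this conclusion was obtained in Ref.~\cite{CCLRX}, without
assumption (B). The new cases are $2\le N<p_{\min}$, which include two-flavor
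QCD with three colors. Nothing has been assumed here about theories with other
numbers of flavors or about phase transitions in the quark masses. Theorem 2, as
applied to the broken vacuum, goes beyond Ref.~\cite{CCLRX} for every $N$ and
every odd $N_c$.

The order parameter supplied by Theorem 3 is the pion decay constant,
$f_\pi\ne0$. The further step from $f_\pi\ne0$ to
$\langle0|\bar\psi\psi|0\rangle\ne0$ is the subject of the work of Kogan, Kovner
and Shifman \cite{KKS}, who use a different positivity inequality.

\sect{6. Saturation of the sum rule for the axial anomaly}
We set $N_c=3$ and $N=2$, and consider the transition of the current
$j^{(3)}_{\mu5}=\bar u\gamma_\mu\gamma_5u-\bar d\gamma_\mu\gamma_5d$ with
momentum $q$ into two photons with momenta $p$ and $p'$, where $p^2=p'^2$. The
amplitude has two form factors \cite{Hor,Ioffe}. The first, $F_1(q^2,p^2)$,
multiplies $q_\mu\varepsilon_{\alpha\beta\rho\sigma}p_\rho p'_\sigma$, and the
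second, $F_2(q^2,p^2)$, vanishes at $p^2=0$. For massless quarks the anomaly
condition is
\be q^2F_1+F_2=-{\cal A},\qquad
{\cal A}=\frac{e^2}{2\pi^2}N_c(e_u^2-e_d^2)=\frac{2\alpha}{\pi}.\ee
For real photons the whole weight of the sum rule lies at $t=0$ \cite{DZ}:
\be \frac1\pi\,{\rm Im}\,F_1(t,0)={\cal A}\,\delta(t).\label{sr}\ee
Only two kinds of intermediate states contribute to this $\delta$-function, a
Goldstone boson and pairs of massless fermions \cite{FSBY,CG}. Thus
\be {\cal A}=\sqrt2f_\pi A+{\cal A}_F .\label{split}\ee
Here $\langle0|j^{(3)}_{\mu5}|\pi^0\rangle=i\sqrt2f_\pi q_\mu$, $A$ is the
invariant amplitude of $\pi^0\to2\gamma$ with the usual phase convention, and
${\cal A}_F$ is the contribution of the fermion triangles.

The anomaly alone does not fix the division in (\ref{split}), even if chiral
symmetry is known to be broken. A massless nucleon with axial charge $g_A$ would
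give ${\cal A}_F=g_Ae^2/2\pi^2=g_A{\cal A}$. The pion would then carry only the
fraction $1-g_A$ of the sum rule, and its width would be multiplied by
$(1-g_A)^2$.

Under (A) and (B), Theorem 2 gives ${\cal A}_F=0$ and Theorem 3 gives
$f_\pi\ne0$. The pion therefore saturates (\ref{sr}), and at leading order in
the quark masses
\be A=\frac{\sqrt2\,\alpha}{\pi f_\pi},\qquad
\Gamma(\pi^0\to2\gamma)=\frac{A^2m_\pi^3}{64\pi}
=\frac{\alpha^2m_\pi^3}{32\pi^3f_\pi^2}.\label{width}\ee
This is the classical formula \cite{ABJ}. What is new is that its two premises,
the existence of the Goldstone pion and the absence of other contributions at
$t=0$, are derived rather than taken from the observed spectrum. I do not
improve the numerical corrections to (\ref{width}) at the physical quark masses.
For these, see Refs \cite{Ioffe,KM} and the recent lattice calculation
\cite{Lin}.

It is pointed out in Ref.~\cite{Ioffe} that the quark triangle has no pole at
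$q^2=0$ when $p^2\ne0$, and it is concluded there that the pion pole is not
caused by the anomaly. A massless nucleon triangle has the same property, and so
could have reproduced the quark amplitude at small momenta. Theorem 2 removes
this possibility. Without massless fermions, the amplitude at leading order in
the momenta is given by the Wess--Zumino term \cite{WZ}, for which
$F_1=-{\cal A}/q^2$ independently of $p^2$. Hence
\be \lim_{p^2\to0}\ \lim_{q^2\to0}\ q^2F_1(q^2,p^2)=-{\cal A},\ee
whereas the same limit of the quark triangle is zero. The difference between the
hadronic and perturbative singularities found in Ref.~\cite{Ioffe} is thus
unavoidable. The pole at small $p^2\ne0$ follows from the anomaly once the
positivity of the measure and assumptions (A) and (B) are taken into account.

\vspace{7mm}

\centerline{\bf \large 7. Conclusion}

\bigskip

1. In QCD with degenerate flavors, the partial pressure of any mixed sector is
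bounded by that of the flavored mesons. This inequality is exact at any
temperature and in any magnetic field coupled to the quark number.

2. Under assumptions (A) and (B), the inequality excludes massless baryons of
any flavor content, whether or not chiral symmetry is broken.

3. The anomaly then implies spontaneous breaking of chiral symmetry for all
$N_c\ge3$ and $N_f\ge2$, including $N_c=3$, $N_f=2$.

4. In the chiral limit the pion carries the whole anomaly sum rule, and its pole
persists for photons of small virtuality.

5. Confinement itself is assumed. Interacting conformal phases, phases with
massless particles charged under an unconfined gauge field, and vacua with
accidental flat directions are not covered by Theorems 2 and 3.

\end{document}
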